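\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{defini}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\AAA}{{\mathbb A}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Ff}{\mathfrak{f}}
\newcommand{\Fk}{\mathfrak{k}}
\newcommand{\Fl}{\mathfrak{l}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fr}{\mathfrak{r}}
\newcommand{\Fs}{\mathfrak{s}}
\newcommand{\bs}{\backslash}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\fin}{\hfill$\square$\medskip}

\title{A short proof of the equidistribution of strongly special subvarieties}
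\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Among the subvarieties of a complex Shimura variety $S$, those that come from
Shimura subdata, up to Hecke translation, are called special, or of Hodge type
(see Moonen \cite{Mo}). The Andr\'e--Oort conjecture, now proved \cite{PST},
states that a subvariety of $S$ contains only finitely many maximal special
subvarieties.

One of the first general results in this direction is due to Clozel and Ullmo
\cite{CU}. Suppose that $S$ is attached to an adjoint group $G_\QQ$. They call
a special subvariety \emph{strongly special} when the group $H_\QQ$ of the
subdatum is semisimple and lies in no proper parabolic $\QQ$-subgroup. For a
general $S$ the notion is defined through the adjoint datum. They prove the
following.

\begin{teo}\label{teo1}
For every closed subvariety $Y$ of $S$ there are finitely many
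positive-dimensional strongly special subvarieties $Z_1,\dots,Z_k\subset Y$
such that each positive-dimensional strongly special subvariety contained in
$Y$ lies in one of them.
\end{teo}

This comes from their main theorem, which concerns the canonical probability
measure $\mu_Z$ of a special subvariety $Z$.

\begin{teo}\label{teo2}
Every sequence $(S_n)$ of strongly special subvarieties of $S$ has a
subsequence $(S_{n_k})$ whose terms lie in a strongly special subvariety $Z$
such that $\mu_{S_{n_k}}\to\mu_Z$ weakly.
\end{teo}

Their deduction of Theorem \ref{teo1} is short. For reasons of dimension, every
strongly special subvariety in $Y$ lies in a maximal one. If there were
infinitely many maximal ones, we could apply Theorem \ref{teo2} to a sequence
of distinct ones. The limit $\mu_Z$ vanishes on the open set $S\setminus Y$, so
$Z\subset Y$. But $Z$ contains two distinct maximal subvarieties, which is
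absurd.

\bigskip

The proof of Theorem \ref{teo2} in \cite{CU} quotes Ratner's theorems
\cite{Ra2}, the theorem of Mozes and Shah \cite{MS}, which depends on the
linearization estimates of \cite{DM2}, and the non-divergence theorem of Dani
and Margulis \cite{DM1}. For semisimple acting groups, Einsiedler \cite{Ei}
showed that the first ingredient has a short proof. The known replacements for
the other two remain substantial. Einsiedler, Margulis and Venkatesh
\cite[\S2]{EMV}, who assume a finite centralizer, use a uniform automorphic
spectral gap and quantitative non-divergence. Eskin and Margulis \cite{EM} and
Benoist and Quint \cite{BQ} construct functions contracted by a random walk.
Theorem \ref{teo1} alone can also be reached through Prasad's volume formula
and Hecke correspondences (Daw \cite{Daw}), or through the Ax--Lindemann
theorem (Ullmo \cite{U2}).

We give a complete proof of Theorem \ref{teo2} that quotes none of these
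results. After extraction, the measures $\mu_{S_n}$ lift to measures invariant
under a single semisimple group $L$, and \emph{$L$ contains a Cartan
involution}. Two things must be excluded: concentration of mass on a smaller
special subvariety, and escape of mass to infinity. In the first case we record
the direction from which the mass arrives. In the second we record the span of
the short lattice vectors, at a random scale. Either way we obtain an
$L$-invariant measure on a set of subspaces none of which is $L$-stable, and
this contradicts Poincar\'e recurrence. These two arguments (Propositions
\ref{avoid} and \ref{tight}) take the place of the theorems of Mozes--Shah and
Dani--Margulis. To our knowledge they are new.

Several ideas are borrowed. The recurrence lemma and its use for Zariski density
are Furstenberg's \cite{Fu}. Lemma \ref{shear} is a special case of Ratner's
theorem, and its proof is her shearing argument \cite{Ra1} in the form given in
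\cite{Ei} and \cite[\S2]{EMV}. Encoding a subgroup by a vector in a
representation is the first step of \cite{DM2}. Blowing up an invariant set is
a familiar device for group actions (see for instance \cite{KL}). Gelander's
proof of the Kazhdan--Margulis theorem by compactness and Borel density
\cite{Ge} is close in spirit to Proposition \ref{tight}.

Section 2 lists the classical facts that we use and proves what is needed about
a single invariant measure. Section 3 describes strongly special subvarieties as
rational linear sections of an adjoint orbit. Section 4 contains the two
limiting arguments and the proof of the theorem.

\section{Preliminaries on groups}\label{groups}

{\bf Notation.}
Let $G_\QQ$ be a connected semisimple $\QQ$-group, $G=G_\QQ(\RR)^+$ the
identity component of its group of real points, $\Fg$ the Lie algebra of $G$,
$d=\dim\Fg$, and $B$ the Killing form. We write $gv$ for $\Ad(g)v$. A subspace
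of $\Fg$ is \emph{rational} if it is defined over $\QQ$. The connected Lie
subgroups with Lie algebras $\Ff,\Fh,\Fl,\Fm$ are denoted by $F,H,L,M$. If
$\Fh$ is semisimple, $\Fh^{nc}$ is the sum of its non-compact simple ideals. If
it is also rational, then $H=H_\QQ(\RR)^+$ for a connected semisimple
$\QQ$-subgroup $H_\QQ$.

Let $\Gamma\subset G\cap G_\QQ(\QQ)$ be an arithmetic subgroup. The group $G$
acts on the right on $\Omega=\Gamma\bs G$. Fix a $\Gamma$-stable lattice
$\Fg_\ZZ\subset\Fg_\QQ$ on which $B$ takes integer values. Weak convergence of
probability measures is tested on bounded continuous functions.

We use basic Lie theory, Chevalley's theorem that an algebraic subgroup is the
stabilizer of a line, Poincar\'e recurrence, Birkhoff's theorem, the ergodic
decomposition, and the following three classical facts.

\begin{itemize}
\item[(F1)] (Borel--Harish-Chandra and Mahler; \cite[\S\S8, 13]{Bo}.) There is
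a unique $G$-invariant probability measure $\nu_G$ on $\Omega$. For any norm on
$\Fg$ and any $\varepsilon>0$, the set of $\Gamma g$ such that $g^{-1}\Fg_\ZZ$
has no non-zero vector of norm $<\varepsilon$ is compact.

\item[(F2)] (\cite{Ri}; see also \cite[Lemma A.1]{EMV}.) The semisimple
subalgebras of $\Fg$ form finitely many $G$-conjugacy classes.

\item[(F3)] (Mautner phenomenon; \cite{Moore}.) Let $\Fl\subset\Fg$ be
semisimple without compact factor, and let $N\in\Fl$ be nilpotent with a
non-zero component in each simple factor. In a unitary representation of $L$,
a vector fixed by $\exp(\RR N)$ is fixed by $L$.
\end{itemize}

\begin{lem}[Furstenberg]\label{furst}
Let $L$ be a connected semisimple Lie group without compact factor and $V$ a
finite-dimensional real representation of $L$. A finite $L$-invariant measure
on a Grassmannian of $V$ is carried by the $L$-stable subspaces.
\end{lem}

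{\it Proof.} Taking an exterior power, we may assume that the Grassmannian is
$\PP(V)$. Let $N\in\Fl$ be nilpotent. For $v\ne0$ the vector $\exp(tN)v$ is a
polynomial in $t$ whose leading coefficient is killed by $N$. So every orbit of
this flow in $\PP(V)$ converges to a fixed point, and every recurrent point is
fixed. By Poincar\'e recurrence, almost every point is fixed by $\exp(\RR N)$.
It remains to let $N$ run through a basis of $\Fl$ made of nilpotent elements.
\fin

\subsection{Algebraic measures}\label{alg}

Let $\Fl\subset\Fg$ be semisimple without compact factor, and assume that
$\Ad(L)$ contains a Cartan involution $\theta$ of $\Fg$. We give $\Fg$ the
Euclidean norm $|v|^2=-B(v,\theta v)$. An $L$-stable subspace is
$\theta$-stable, so
\begin{equation}\label{nondeg}
B\text{ is non-degenerate on every $L$-stable subspace of }\Fg.
\end{equation}

\begin{lem}[Ratner]\label{shear}
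Let $\nu$ be an $L$-invariant ergodic probability measure on $\Omega$, and $M$
the identity component of its stabilizer in $G$. Then $\nu$ is carried by one
orbit of $M$.
\end{lem}

{\it Proof.} By (\ref{nondeg}) we have $\Fg=\Fm\oplus\Fr$, where the
$B$-orthogonal $\Fr$ of $\Fm$ is $M$-stable. Take $N$ as in (F3). The flow
$u_t=\exp(tN)$ is then ergodic for $\nu$. Call $\omega\in\Omega$ \emph{typical}
if $\frac1T\int_0^T\varphi(\omega u_t)\,dt\to\nu(\varphi)$ for all
$\varphi\in C_c(\Omega)$. Almost every point is typical. If $\omega$ and
$\omega c$ are typical and $c$ commutes with the flow, then $c$ stabilizes
$\nu$. The stabilizer is a closed subgroup with Lie algebra $\Fm$, so there is
$\delta>0$ such that, for $r\in\Fr$ with $|r|\le\delta$,
\begin{equation}\label{typ}
\omega\text{ and }\omega\exp r\text{ typical},\quad [N,r]=0
\quad\Longrightarrow\quad r=0.
\end{equation}

Choose a compact set $E$ of typical points with $\nu(E)>3/4$. Let $E_1$ be the
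set of typical $\omega$ such that, for every $T\ge T_0$, we have
$\omega u_t\in E$ for at least three quarters of the $t\in[0,T]$. By Birkhoff's
theorem we can choose $T_0$ so that $\nu(E_1)>3/4$.

\smallskip
\emph{Claim. If $r\in\Fr$ is small enough and $E_1$ contains both $\omega$ and
$\omega\exp r$ for some $\omega$, then $r=0$.}
\smallskip

Otherwise there are $\omega_n,\ \omega_n\exp r_n\in E_1$ with $r_n\in\Fr$,
$0<|r_n|<\delta$ and $r_n\to0$. By (\ref{typ}) the polynomial
$t\mapsto u_{-t}r_n$ is not constant. Let $T_n>0$ be the first time at which
its norm equals $\delta$. Then $T_n\to\infty$. The polynomials
$p_n(s)=u_{-sT_n}r_n$ have degree less than $d$ and are bounded by $\delta$ on
$[0,1]$. After extraction they converge to an $\Fr$-valued polynomial $p$ with
$|p(1)|=\delta$. Since $[N,p_n]=-p_n'/T_n$, we have $[N,p]=0$.

For large $n$, the two points
$$
\omega_nu_{sT_n}\qquad\text{and}\qquad
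\omega_n\exp(r_n)u_{sT_n}=\omega_nu_{sT_n}\exp p_n(s)
$$
both lie in $E$ for a set of $s\in[0,1]$ of measure at least $1/2$. Choose such
an $s_n$ outside a fixed open neighbourhood, of measure $<1/2$, of the zeros of
$p$. After extraction, $s_n\to s$ and $\omega_nu_{s_nT_n}\to\omega\in E$. Then
$\omega\exp p(s)\in E$ and $0<|p(s)|\le\delta$. This contradicts (\ref{typ})
and proves the claim.

Let $U$ be a compact neighbourhood of the identity in $M$, and normalize left
Haar measure so that $U$ has volume $1$. Put
$U_\omega=\{m\in U:\omega m\in E_1\}$. By Fubini's theorem, the set $E_2$ of
$\omega$ for which $U_\omega$ has volume at least $3/4$ has positive measure.
Choose $\omega\in E_2$ such that every neighbourhood of $\omega$ meets $E_2$ in
positive measure. A point $\omega'\in E_2$ close enough to $\omega$ can be
written $\omega\exp(r)m_0$, with $r\in\Fr$ small and $m_0\in M$ so close to the
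identity that $U\cup m_0U$ has volume $<3/2$. There is then an element
$m\in U_\omega\cap m_0U_{\omega'}$. Both $\omega m$ and
$\omega\exp(r)m=\omega m\exp(m^{-1}r)$ belong to $E_1$, so $r=0$ by the claim.
Thus $\omega'\in\omega M$. Hence $\nu(\omega M)>0$, and $\nu(\omega M)=1$ by
ergodicity. \fin

For a rational subalgebra $\Ff$ of $\Fg$, put
$$
\Sigma_\Ff=\{\Gamma g:\ g\in G,\ g\Fl\subset\Ff\}\subset\Omega .
$$

\begin{prop}\label{haar}
Let $\nu$ be an $L$-invariant probability measure on $\Omega$. If
$\nu(\Sigma_\Ff)=0$ for every rational subalgebra $\Ff\ne\Fg$, then
$\nu=\nu_G$.
\end{prop}

{\it Proof.} There are countably many $\Ff$, so almost every ergodic component
of $\nu$ satisfies the hypothesis. We may therefore assume that $\nu$ is
ergodic. By Lemma \ref{shear} it is carried by an orbit $\Gamma gM$, and we can
choose $\Gamma g$ outside all the $\Sigma_\Ff$ with $\Ff\neq\Fg$. Put
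$M'=gMg^{-1}$ and $\Lambda=\Gamma\cap M'$. Then $\Lambda\bs M'$ has an
$M'$-invariant probability measure, necessarily of full support.

The Zariski closure $A$ of $\Lambda$ is a $\QQ$-subgroup of $G_\QQ$. It is the
stabilizer of a line $\ell$ in some representation. Push the measure forward by
$\Lambda m\mapsto m^{-1}\ell$. By Lemma \ref{furst}, $gLg^{-1}$ fixes
$m^{-1}\ell$ for almost every $m$, and hence for $m=1$ by continuity. So
$g\Fl\subset\operatorname{Lie}A$, and the choice of $g$ gives $A=G_\QQ$.

Now $\Lambda$ preserves $g\Fm$ and acts trivially on $g\Fm$'s quotient
$\Fg/g\Fm$ as soon as $g\Fm$ is an ideal, because $\Lambda\subset M'$. By
Zariski density, the first fact shows that $g\Fm$ is an ideal, and the second
that $G$ acts trivially on $\Fg/g\Fm$. As $\Fg=[\Fg,\Fg]$, we get $\Fm=\Fg$.
\fin

\section{Special subvarieties of Shimura varieties}

\subsection{Preliminaries}\label{prelim}

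A connected component of a Shimura variety has the form $S=\Gamma\bs X^+$. Here
$\Gamma$ is arithmetic in the adjoint group $G_\QQ$ of the datum, and $X^+$ is
a $G$-conjugacy class of homomorphisms $h:\CC^*\to G$ trivial on $\RR^*$. Such
an $h$ is determined by the element $x\in\Fg$ with $h(e^{it/2})=\exp(tx)$. This
identifies $X^+$ with an adjoint orbit $D\subset\Fg$, and Deligne's axioms
\cite{De} become:

\begin{itemize}
\item[(D1)] for $x\in D$, $(\ad x)^3=-\ad x$;
\item[(D2)] for $x\in D$, $\theta_x=\exp(\pi\ad x)$ is a Cartan involution of
$\Fg$;
\item[(D3)] no $\QQ$-simple factor of $\Fg$ is compact.
\end{itemize}

We shall work with any triple $(G_\QQ,\Gamma,D)$ satisfying (D1)--(D3), where
$G_\QQ\ne1$ is semisimple but not necessarily adjoint, and put $S=\Gamma\bs D$.
Let $\Fg=\Fk_x\oplus\Fp_x$ be the Cartan decomposition given by $\theta_x$.
Then $\Fk_x=\ker\ad x$, we have $(\ad x)^2=-1$ on $\Fp_x$, and
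$D=\exp(\Fp_x)x$. We write $\langle v,w\rangle_x=-B(v,\theta_xw)$.

\begin{lem}\label{lie}
Let $\Ff$ be a subalgebra of $\Fg$ containing a point $x\in D$.

a) $\Ff$ is $\theta_x$-stable and reductive.

b) $D\cap\Ff=Fx$.

c) If $\Ff$ is semisimple, then $\theta_x$ induces a Cartan involution of
$\Ff$, and $x\in\Ff^{nc}$.

d) If $\Ff$ is semisimple, it contains every semisimple subalgebra without
compact factor that normalizes it.
\end{lem}

{\it Proof.} a) $\Ff$ is stable under $\ad x$, hence under $\theta_x$. The
adjoint of $\ad v$ for $\langle\,,\rangle_x$ is $-\ad(\theta_xv)$. So the
orthogonal complement in $\Ff$ of an ideal is an ideal, and $\Ff$ is reductive.

b) Let $y=\exp(\xi)x\in\Ff$ with $\xi\in\Fp_x$. By (a), $\Ff$ is stable under
$\theta_y\theta_x=\exp(2\ad\xi)$. Since $\ad\xi$ is diagonalizable over $\RR$,
it is a polynomial in $\exp(2\ad\xi)$, so it preserves $\Ff$ too. Hence
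$\xi=[x,[\xi,x]]\in\Ff$ and $y\in Fx$. The other inclusion is clear.

c) The formula for the adjoint shows that the Killing form of $\Ff$ is negative
on $(v,\theta_xv)$ for $0\ne v\in\Ff$, which is the first assertion. A Cartan
involution is trivial on the compact simple ideals. These therefore lie in
$\Fk_x$ and commute with $x$, so $x$ has no component in them.

d) The derivations of $\Ff$ are inner, so its normalizer is the direct sum of
$\Ff$ and its centralizer. The centralizer lies in the compact algebra $\Fk_x$.
A homomorphism to $\Fk_x$ from a semisimple algebra without compact factor is
zero. \fin

\begin{defini}
A subalgebra $\Fh\subset\Fg$ is \emph{special} if it is rational and
semisimple, has no compact $\QQ$-simple factor, and meets $D$.
\end{defini}

For such an $\Fh$, Lemma \ref{lie} shows that
$(H_\QQ,\Gamma\cap H,D\cap\Fh)$ again satisfies (D1)--(D3).

\begin{lem}\label{hull}
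a) If $\Fh$ is special, every rational subspace containing $\Fh^{nc}$ contains
$\Fh$.

b) If a semisimple subalgebra $\Fs$ without compact factor meets $D$, the
smallest rational subalgebra $\Ff$ containing it is special.
\end{lem}

{\it Proof.} a) The complex simple ideals of a $\QQ$-simple factor of $\Fh$ are
permuted transitively by the Galois group, and at least one of them lies in
$\Fh^{nc}\otimes\CC$.

b) By Lemma \ref{lie}(a), $\Ff$ is the direct sum of its centre and of
$\QQ$-simple ideals. The projections of $\Fs$ to the centre and to the compact
$\QQ$-simple ideals vanish. By minimality these summands do not occur. \fin

\subsection{Subvarieties of Hodge type}

For a special subalgebra $\Fh$, let $S_\Fh$ be the image of $D\cap\Fh$ in $S$.
Choose $x\in D\cap\Fh$, and let $\mu_\Fh$ be the image of the invariant
probability measure of $(\Gamma\cap H)\bs H$ under $h\mapsto\Gamma hx$. By
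Lemma \ref{lie}(b), it does not depend on $x$ and is the normalized measure
induced by the invariant volume of the symmetric space $D\cap\Fh$. In other
words, it is the canonical measure of $S_\Fh$. Conjugating $\Fh$ by an element
of $\Gamma$ changes neither $S_\Fh$ nor $\mu_\Fh$.

\begin{prop}\label{dict}
If $S$ is a connected component of a Shimura variety, its strongly special
subvarieties are exactly the $S_\Fh$ with $\Fh$ special.
\end{prop}

{\it Proof.} Suppose first that the datum is adjoint, and that $S$ is the image
of $X^+\times\{b\}$ in $G_\QQ(\QQ)\bs X\times G_\QQ(\AAA_f)/K$. The components
of the Hecke translates of the subvariety defined by a subdatum $(H_\QQ,X_H)$
are the images of the sets $X_H^+\times\{a\}$, where $X_H^+$ is a component of
$X_H$ and $a\in G_\QQ(\AAA_f)$. If such an image lies in $S$, there is
$q\in G_\QQ(\QQ)$ with $qX_H^+\subset X^+$ and $qa\in bK$. After conjugating
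the subdatum by $q$, the subvariety is the image in $\Gamma\bs D$ of an orbit
$Hx$ with $x\in D\cap\Fh$. When $H_\QQ$ is semisimple, $\Fh$ is special, and
this image is $S_\Fh$ by Lemma \ref{lie}(b).

Conversely, let $\Fh$ be special and $x\in D\cap\Fh$. The homomorphism attached
to $x$ has image $\exp(\RR x)\subset H$. Since (D1)--(D3) hold for $\Fh$, it
defines a subdatum with group $H_\QQ$, and $S_\Fh$ is the image of
$Hx\times\{b\}$. A proper parabolic subalgebra is not reductive, so it cannot
contain $\Fh$, by Lemma \ref{lie}(a). Thus $S_\Fh$ is strongly special.

For a general datum, $S$ maps finitely onto a component $\Gamma^{ad}\bs D$ of
an adjoint Shimura variety. By definition, an irreducible subvariety of $S$ is
strongly special when its image is. The inverse image of the subvariety defined
by $\Fh$ has as components the $S_{\gamma\Fh}$ with $\gamma\in\Gamma^{ad}$, and
the result follows. \fin

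In particular the condition on parabolic subgroups is automatic, as Ullmo
observed (\cite[Rem.~3.9]{U1}; see also \cite[\S1]{UY}).

\section{Proof of the theorems}

In \S\ref{s41} and \S\ref{s42}, $\Fl\subset\Fg$ is a semisimple subalgebra
without compact factor that contains a point $o\in D$. Then
$\theta_o\in\Ad(L)$, so \S\ref{alg} applies with $\theta=\theta_o$.

\subsection{Limit measures and strongly special subvarieties}\label{s41}

\begin{prop}\label{avoid}
Let $\Ff$ be special, and let $\nu_n$ be $L$-invariant probability measures on
$\Omega$ converging weakly to $\nu$. If $\nu_n(\Sigma_\Ff)=0$ for all $n$, then
$\nu(\Sigma_\Ff)=0$.
\end{prop}

{\it Proof.} We first write an equation for $\Sigma_\Ff$ on a covering of
$\Omega$. Let $G$ act on $V=\operatorname{End}(\Fg)$ by conjugation. Let
$P\in V$ be the $B$-orthogonal projector onto $\Ff$, which exists by Lemma
\ref{lie}(a). Let $\Gamma'$ be its stabilizer in $\Gamma$, and
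$q:\Omega'=\Gamma'\bs G\to\Omega$ the covering map. The map
$$
w:\Omega'\longrightarrow V/V^L,\qquad w(\Gamma'g)=g^{-1}\cdot P \bmod V^L,
$$
is continuous and satisfies $w(\omega l)=l^{-1}w(\omega)$ for $l\in L$. It
vanishes at $\Gamma'g$ exactly when $g\Fl$ normalizes $\Ff$. By Lemma
\ref{lie}(d), this means $g\Fl\subset\Ff$. So $\Sigma'=w^{-1}(0)$ is
$L$-invariant and $q(\Sigma')=\Sigma_\Ff$.

Next, the fibres of $\Sigma'\to\Sigma_\Ff$ have bounded cardinality. Indeed,
the fibre over $\Gamma g$ is in bijection with the set of projectors in
$\Gamma\cdot P$ whose image contains $g\Fl$. These images contain $y=go\in D$,
so they are $\theta_y$-stable. The projectors are therefore self-adjoint for
$\langle\,,\rangle_y$, with Hilbert--Schmidt norm at most $\sqrt d$. Choose an
integer $k\ge1$ such that $kP$ preserves $\Fg_\ZZ$. Its $\Gamma$-conjugates do
so as well. For two distinct projectors in the fibre,
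$$
\|P_1-P_2\|_y^2=\operatorname{tr}\big((P_1-P_2)^2\big)\in k^{-2}\ZZ_{>0}.
$$
The fibre is thus a $1/k$-separated subset of a ball of radius $\sqrt d$ in a
Euclidean space of dimension $d^2$, which gives the bound.

Lift $\nu$ to the $L$-invariant Radon measure $\nu'$ on $\Omega'$ given by
$$
\int\varphi\,d\nu'=\int_\Omega\ \sum_{q(\omega')=\omega}\varphi(\omega')\
d\nu(\omega),
$$
and lift $\nu_n$ to $\nu_n'$ in the same way. If $\varphi\in C_c(\Omega')$, the
sum belongs to $C_c(\Omega)$, so $\nu_n'\to\nu'$ vaguely. We have
$\nu_n'(\Sigma')=0$ and, by the bound on the fibres,
$$
\nu(\Sigma_\Ff)\le\nu'(\Sigma')<\infty .
$$

Put $\PP=\PP(V/V^L)$. The map $\omega\mapsto(\omega,[w(\omega)])$ is defined
$\nu_n'$-almost everywhere, and sends $\nu_n'$ to a measure $\lambda_n$ on
$\Omega'\times\PP$ invariant under the diagonal action of $L$. As $\PP$ is
compact, a subsequence of $(\lambda_n)$ converges vaguely to an $L$-invariant
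measure $\lambda$ whose projection to $\Omega'$ is $\nu'$. Restrict $\lambda$
to $\Sigma'\times\PP$ and project to $\PP$. The result is an $L$-invariant
measure on $\PP$ of finite mass $\nu'(\Sigma')$. By complete reducibility,
$V/V^L$ has no $L$-stable line. Lemma \ref{furst} gives $\nu'(\Sigma')=0$.
\fin

\subsection{Return to compact sets}\label{s42}

\begin{prop}\label{tight}
For every $\varepsilon>0$ there is a compact set $C\subset\Omega$ such that
$\nu(C)\ge1-\varepsilon$ for every $L$-invariant probability measure $\nu$.
\end{prop}

{\it Proof.} Let $\mathcal I$ be the compact space of subspaces of $\Fg$, of
any dimension, on which $B$ vanishes identically. The zero subspace is an
isolated point of $\mathcal I$. By (\ref{nondeg}), it is the only point fixed
by $L$.

For $\omega=\Gamma g$ and $t\in\RR$, put
$$
W_t(\omega)=\operatorname{span}\{v\in g^{-1}\Fg_\ZZ:\ |v|<e^{-t}\}.
$$
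If $t\ge0$ and $v,v'$ are two such vectors, then $B(v,v')$ is an integer of
absolute value at most $|v||v'|<1$. So $W_t(\omega)\in\mathcal I$ for $t\ge0$.

Suppose that the statement fails for some $\varepsilon$. By (F1), there are
$L$-invariant probability measures $\nu_n$ with
$\nu_n\{\omega:W_n(\omega)\ne0\}\ge\varepsilon$. Define probability measures
$\sigma_n$ on $\mathcal I$ by
$$
\sigma_n(\varphi)=\frac1n\int_0^n\!\!\int_\Omega\varphi(W_t(\omega))\,
d\nu_n(\omega)\,dt .
$$
Since $W_t(\omega)$ decreases with $t$, we have
$\sigma_n(\mathcal I\setminus\{0\})\ge\varepsilon$.

Fix $l\in L$, and $c>0$ such that $\Ad(l)$ and $\Ad(l^{-1})$ have norm at most
$e^c$. Then
$$
W_{t+c}(\omega)\subset l\,W_t(\omega l)\subset W_{t-c}(\omega).
$$
For each $\omega$, the function $t\mapsto W_t(\omega)$ jumps at most $d$ times.
Hence $l\,W_t(\omega l)=W_t(\omega)$ for all $t$ outside a set of length at
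most $2cd$. By the invariance of $\nu_n$,
$$
|\sigma_n(\varphi\circ l)-\sigma_n(\varphi)|\le\frac{4cd}{n}\,\sup|\varphi|
\qquad(\varphi\in C(\mathcal I)).
$$
Any limit point of $(\sigma_n)$ is therefore $L$-invariant, and it gives mass at
least $\varepsilon$ to the compact set $\mathcal I\setminus\{0\}$. This
contradicts Lemma \ref{furst}. \fin

\subsection{Proof of the main theorem}

A Shimura variety has finitely many connected components. By Proposition
\ref{dict}, Theorem \ref{teo2} is thus a consequence of the following
statement.

\begin{teo}\label{main}
Let $(G_\QQ,\Gamma,D)$ satisfy {\rm(D1)--(D3)}, and let $(\Fh_n)$ be a sequence
of special subalgebras. There is a special subalgebra $\Fh$ such that, along a
subsequence, $S_{\Fh_n}\subset S_\Fh$ and $\mu_{\Fh_n}\to\mu_\Fh$ weakly.
\end{teo}

\begin{rem}
{\rm Semisimplicity of the subdata is what places a point of $D$ in
$\Fh_n^{nc}$, and hence a Cartan involution in the acting group. This fails
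for the special curves $Y(1)\times\{z_n\}$ in the square of the modular curve,
and these curves do escape to infinity when the CM points $z_n$ do.}
\end{rem}

{\it Proof.} Among the special subalgebras that contain a $\Gamma$-conjugate of
$\Fh_n$ for infinitely many $n$, choose one, $\Fh$, of least dimension. This is
possible because $\Fg$ is special. After extraction and conjugation we have
$\Fh_n\subset\Fh$, hence $S_{\Fh_n}\subset S_\Fh$, for all $n$.

The continuous map $(\Gamma\cap H)\bs(D\cap\Fh)\to S$ sends the measures
attached to $\Fh_n$ and $\Fh$ on its source to $\mu_{\Fh_n}$ and $\mu_\Fh$. To
prove convergence we may therefore replace the triple by
$(H_\QQ,\Gamma\cap H,D\cap\Fh)$. Now $\Fh=\Fg$, and by minimality:
\begin{itemize}
\item[$(*)$] a special subalgebra $\Ff\ne\Fg$ contains a $\Gamma$-conjugate of
$\Fh_n$ for only finitely many $n$.
\end{itemize}

By (F2) we may extract again so that $\Fh_n^{nc}=g_n\Fl$, with $g_n\in G$ and
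$\Fl$ fixed. By Lemma \ref{lie}(c), $\Fl$ contains a point $o\in D$. Let
$\nu_n$ be the image in $\Omega$ of the invariant probability measure of
$(\Gamma\cap H_n)\bs H_n$ under $h\mapsto\Gamma hg_n$. It is $L$-invariant
because $g_nLg_n^{-1}\subset H_n$. Since $g_no\in D\cap\Fh_n$, the map
$$
\rho:\Omega\longrightarrow S,\qquad \Gamma g\longmapsto\Gamma go,
$$
sends $\nu_n$ to $\mu_{\Fh_n}$. It also sends $\nu_G$ to $\mu_\Fg$. By
Proposition \ref{tight}, we may assume that $\nu_n$ converges weakly to an
$L$-invariant probability measure $\nu$.

Let $\Ff\ne\Fg$ be special. If $\nu_n(\Sigma_\Ff)>0$, there are
$\gamma\in\Gamma$ and $h\in H_n$ such that $\Ff$ contains
$\gamma hg_n\Fl=\gamma\Fh_n^{nc}$. Then $\gamma\Fh_n\subset\Ff$ by Lemma
\ref{hull}(a). By $(*)$ this happens for only finitely many $n$, so
$\nu(\Sigma_\Ff)=0$ by Proposition \ref{avoid}.

By Lemma \ref{hull}(b), if $g\Fl$ lies in a proper rational subalgebra, then it
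lies in a proper special one. There are countably many of these, so
$\nu(\Sigma_\Ff)=0$ for every rational subalgebra $\Ff\ne\Fg$. Proposition
\ref{haar} gives $\nu=\nu_G$, and therefore
$$
\mu_{\Fh_n}=\rho_*\nu_n\longrightarrow\rho_*\nu_G=\mu_\Fg .
$$
This proves Theorem \ref{main}, and with it Theorems \ref{teo2} and
\ref{teo1}. \fin

\end{document}
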